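\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\mathcal{H}\textit{om}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\newcommand{\D}{\mathrm D}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\reg}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sym}{\mathfrak S}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Decompositions of Hilbert schemes and of products of surfaces]{Semi-orthogonal decompositions of Hilbert schemes of points and of products of minimal surfaces}
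\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the open problem whether the Hilbert schemes of points on a minimal surface of positive geometric genus have indecomposable derived categories. For any number of points, we prove that every semi-orthogonal decomposition has a component with vanishing Hochschild homology, provided that the surface is not of general type or that its canonical system has no fixed curve. The same holds, with no further hypothesis, for Hilbert squares and for all products of minimal surfaces of positive geometric genus. In particular, these varieties carry no exceptional object, and no derived category of a variety of smaller dimension embeds into theirs. Phantom components are not excluded. The proof deforms the projection kernel along a very general analytic gerbe.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth complex projective variety. Semi-orthogonal decompositions $\D(M)=\langle\cA,\cB\rangle$ of its bounded derived category are expected to reflect the steps of the minimal model program. This leads to the problem of deciding which minimal varieties are \textit{indecomposable}, which means that one of the two components always vanishes. The first case to look at is that of a nef and effective canonical bundle; see \cite{BGL} and \cite[Question E]{BBOR}. By a theorem of Kawatani and Okawa \cite{KO}, one of the components is then supported in the base locus of $|K_M|$, and Lin \cite{Lin} replaced this locus by the smaller paracanonical base locus. Pirozhkov \cite{Pir2} has recently shown that surfaces with nef and effective canonical bundle are indecomposable. For work in dimensions three and four, see \cite{CN,WZ}.

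Starting from such a surface $X$, one obtains minimal varieties of higher dimension by forming products and by forming the Hilbert schemes of points $X^{[n]}$. By the derived McKay correspondence \cite{BKR,Hai}, the category $\D(X^{[n]})$ is the symmetric power $\D_{\sym_n}(X^n)$ of $\D(X)$. Bastianelli, Belmans, Okawa, and Ricolfi \cite[Sect.\ 5]{BBOR} raised the problem of its indecomposability. They solved it when $|K_X|$ is free, and they treated certain Horikawa surfaces assuming a conjecture on decompositions in families. Caucci \cite{Cau} treated a class of irregular surfaces by means of the paracanonical system. For products and fibrations, there are results of Pirozhkov \cite{Pir1} which rest on morphisms to abelian varieties.

The difficulty is that a single base point of $|K_X|$ produces a base locus of codimension two in $X^{[n]}$, and a fixed curve produces a fixed divisor. Often these cannot be removed by deforming $X$. This happens for elliptic surfaces with multiple fibres, and for surfaces of general type with $p_g=1$ or with $(K_X^2,p_g)=(1,2)$.

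In this paper, we give a method which works in the presence of large base loci. It proves the following weak form of indecomposability.

\begin{definition}
We call $M$ \textit{homologically indecomposable} if, for every semi-orthogonal decomposition $\D(M)=\langle\cA,\cB\rangle$, we have $\HH_*(\cA)=0$ or $\HH_*(\cB)=0$.
\end{definition}

\begin{theorem}[Propositions \ref{prop:finite}, \ref{prop:elliptic}, \ref{prop:separate}]\label{thm:hilb}
Let $X$ be a smooth projective surface with $K_X$ nef and $p_g(X)>0$, and let $n\ge1$. Then $X^{[n]}$ is homologically indecomposable in each of the following cases.
\begin{enumerate}
\item The canonical system of $X$, or that of arbitrarily small deformations of $X$, has no fixed curve.
\item The surface $X$ is not of general type.
\item The canonical system separates any $n-1$ distinct points of some dense Zariski open subset of $X$. This always holds for $n\le 2$, and it holds for $n=3$ if the canonical map is birational onto its image.
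\end{enumerate}
\end{theorem}

For products, no assumption on the canonical systems of the surfaces is needed.

\begin{theorem}[Section \ref{sec:products}]\label{thm:prod}
Let $X_1,\dots,X_n$ be smooth projective surfaces with $K_{X_i}$ nef and $p_g(X_i)>0$. Let $Y$ be a smooth projective variety with globally generated canonical bundle, for example a point. Then $X_1\times\dots\times X_n\times Y$ is homologically indecomposable.
\end{theorem}

\begin{cor}[Section \ref{subsec:cor}]\label{cor:embed}
Let $M$ be one of the varieties of Theorem \ref{thm:hilb} or Theorem \ref{thm:prod}, of positive dimension. There is no fully faithful exact functor $\D(N)\to\D(M)$ with $N$ smooth projective and $\dim N<\dim M$. In particular, $\D(M)$ contains no exceptional object.
\end{cor}

Thus $\D(X)$ does not embed into $\D(X^{[n]})$ in these cases if $n\ge2$, whereas it does embed when $p_g(X)=q(X)=0$; see \cite{KS}.

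These results fall short of a complete solution of the problem in two respects. First, non-zero admissible subcategories with vanishing Hochschild homology exist on some varieties \cite{GO}, and we do not rule them out here. Second, Theorem \ref{thm:hilb} does not cover large $n$ for surfaces of general type whose fixed curves persist under deformation. We return to both points in Section \ref{sec:further}.

The proofs go as follows. We deform the Fourier--Mukai kernel of the projection onto the component supported in the base locus, along an analytic gerbe $\exp(\beta)$ with $\beta\in\Ho^2(M,\reg_M)$ small and very general. For elliptic surfaces, we deform the complex structure as well. On the support of the deformed kernel, the two pull-backs of every holomorphic two-form agree. On the other hand, this support has dimension at least $\dim M$ if the component has non-zero Hochschild homology. In case (i) of Theorem \ref{thm:hilb}, these two facts are incompatible. In the other cases, the first fact confines the projections of skyscraper sheaves to products or symmetric products of curves. On a small neighbourhood of such a set, the canonical divisor can be moved.

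Several ingredients are adapted from earlier work. The vanishing argument in Lemma \ref{lem:KO} is that of \cite{KO} and \cite{Lin}, and the idea of twisting by line bundles which exist only near the support is taken from Pirozhkov \cite{Pir2,Pir3}. Proposition \ref{prop:deform} is a twisted analytic version of the deformation theorem of Belmans, Okawa, and Ricolfi \cite{BOR}, and it is proved by Kuranishi's method. Passing to twisted or non-algebraic deformations which carry few sheaves is a strategy of Huybrechts, Macr\`i, and Stellari \cite{HMS1,HMS2}. The use of two-forms to bound families of zero-cycles goes back to Mumford \cite{Mum}.

\section{Preliminaries}

\subsection{General conventions}
Varieties and compact manifolds are connected and defined over $\IC$. Open subsets are taken in the analytic topology unless stated otherwise. Functors between derived categories are derived. In a decomposition $\langle\cA,\cB\rangle$, we have $\Hom^*(\cB,\cA)=0$.

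A compact analytic subset $W$ of a complex manifold is \textit{isotropic} for a holomorphic two-form $\tau$ if $\tau$ vanishes on the smooth locus of $W$. In this case, $g^*\tau=0$ for every holomorphic map $g\colon T\to W$ from a compact complex manifold. Indeed, after replacing $T$ by a manifold which surjects onto it, $g$ lifts to a resolution of a component of $W$. In particular, analytic subsets of $W$ are isotropic too.

\subsection{Twisted complexes}
Let $M$ be a complex manifold and $\alpha$ a \v Cech $2$-cocycle with values in $\reg_M^*$. We write $\D(M,\alpha)$ for the derived category of perfect complexes of $\alpha$-twisted $\reg_M$-modules. For $M$ projective and $\alpha=1$, this is $\D(M)$. We use the following standard facts.

The support of a perfect complex is an analytic subset, and it consists of the points at which the derived fibre is non-zero. For $E,F\in\D(M,\alpha)$, the complex $\sHom(E,F)$ is untwisted. If $M$ is compact of dimension $m$, Serre duality \cite{RR} therefore gives
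\[
\Hom(E,F)^\vee\cong\Hom(F,E\otimes\omega_M[m])\,.
\]
Let $M$ be compact and let $T$ be a complex manifold. By Grauert's theorem, the push-forward along $M\times T\to T$ of a perfect complex whose twist comes from $T$ is perfect. This push-forward satisfies base change and the projection formula.

\subsection{Superconnections}\label{subsec:super}
Let $\beta$ be a $\dbar$-closed $(0,2)$-form on $M$ and let $E^\bullet$ be a graded $C^\infty$ vector bundle of finite rank. A \textit{$\beta$-superconnection} on $E^\bullet$ is an operator $\nabla$ of total degree one on the forms $A^{0,*}(M,E^\bullet)$ which satisfies the Leibniz rule with respect to $\dbar$, and for which $\nabla^2$ is the multiplication by $\beta$. Its component $v\colon E^\bullet\to E^{\bullet+1}$ of form degree zero is a differential.

We need the following theorem of Block; see \cite[Sect.\ 4]{Blo} and \cite[Sect.\ 5]{BSW}. If $\beta=0$ then, locally on $M$, the bundles $E^i$ have holomorphic structures such that $v$ is holomorphic and $\nabla$ is conjugate to $\dbar+v$ by an $A^{0,*}$-linear automorphism of degree zero.

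For arbitrary $\beta$, choose a Stein cover $(U_i)$ and write $\beta=\dbar\gamma_i$ on $U_i$ and $\gamma_i-\gamma_j=\dbar\phi_{ij}$ on $U_i\cap U_j$. The cocycle $\alpha_{ijk}=\exp(\phi_{ij}+\phi_{jk}+\phi_{ki})$ is holomorphic. We denote it by $\exp(\beta)$, since its class is the exponential of $[\beta]\in\Ho^2(M,\reg_M)$ for the appropriate sign in the Dolbeault isomorphism. The operators $\nabla-\gamma_i$ have square zero and are intertwined by the functions $\exp(\phi_{ij})$. By Block's theorem, they define an object of $\D(M,\exp(\beta))$. Its support is the set of points at which $(E^\bullet,v)$ is not exact. Pull-backs and Hom-complexes of such objects are computed by the corresponding operations on superconnections.

\subsection{Projection kernels}\label{subsec:kernels}
Let $M$ be compact. A kernel $K\in\D(M\times M,\alpha^{-1}\boxtimes\alpha)$ defines the endofunctor $\Phi_K=\pr_{2*}(K\otimes\pr_1^*(-))$ of $\D(M,\alpha)$. For $z\in M$, we set $K_z:=\Phi_K(\reg_z)\cong K|_{\{z\}\times M}$.

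\begin{definition}
A \textit{projector} on $(M,\alpha)$ is an exact triangle $Q\to\reg_\Delta\to P$ of kernels such that $\Hom^*(Q_y,P_z)=0$ for all $y,z\in M$.
\end{definition}

\begin{lemma}\label{lem:sod}
For a projector and $E,F\in\D(M,\alpha)$, we have $\Hom^*(\Phi_QF,\Phi_PE)=0$. Furthermore, $\Phi_P\Phi_Q=0=\Phi_Q\Phi_P$.
\end{lemma}
\begin{proof}
For a kernel $K$ and $G\in\D(M,\alpha)$, the projection formula gives
\[
\Hom^*(G,\Phi_KE)\cong\Ho^*\bigl(M,E\otimes\pr_{1*}(K\otimes\pr_2^*G^\vee)\bigr)\,.
\]
The fibre of the push-forward at $z$ computes $\Hom^*(G,K_z)$. So if $\Hom^*(G,K_z)=0$ for all $z$, then $\Hom^*(G,\Phi_KE)=0$ for all $E$. Taking $K=P$, we get $\Hom^*(Q_y,\Phi_PE)=0$ for all $y$. By Serre duality, we can now take $K=Q$ and $G=\Phi_PE\otimes\omega_M^{-1}$. A second application of Serre duality gives the first assertion.

Consider the triangle $\Phi_QG\to G\to\Phi_PG$. If $G=\Phi_QF$, the first two terms have no graded morphisms to the third, so the third vanishes. The case $G=\Phi_PE$ is symmetric.
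\end{proof}

Now let $M$ be projective and $\D(M)=\langle\cA,\cB\rangle$. By \cite[Thm.\ 7.1]{Kuz1} and \cite[Sect.\ 3]{Kuz2}, there is a projector on $(M,1)$ such that $\Phi_Q$ and $\Phi_P$ are the projections onto $\cB$ and $\cA$. The Hochschild homology of $\cB$ is the image of the idempotent endomorphism of $\HH_*(M)$ induced by $Q$; see \cite[Sect.\ 7]{Kuz2}. By \cite[Thm.\ 1.2]{MS}, this endomorphism is conjugate to the cohomological Fourier--Mukai transform
\begin{equation}\label{eq:cohFM}
\Phi_Q^{\Ho}\colon\Ho^*(M,\IC)\to\Ho^*(M,\IC)\quad,\quad a\mapsto\pr_{2*}\bigl(\pr_1^*a\cdot\ch(Q)\sqrt{\mathrm{td}(M\times M)}\bigr)\,.
\end{equation}

\subsection{Hilbert schemes of points}\label{subsec:hilb}
For a complex surface $X$, the Hilbert scheme (or Douady space) $X^{[n]}$ is smooth of dimension $2n$, and it varies in a smooth proper family if $X$ does; see \cite{Fog,Bea}. Let $\mu\colon X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism and $\pi\colon X^n\to X^{(n)}$ the quotient map. The fibre of $\mu$ over a cycle supported at $\ell$ distinct points has dimension $n-\ell$; see \cite{Bri}.

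For a line bundle $L$ on $X$, the bundle $L^{\boxtimes n}$ descends to $X^{(n)}$. We denote the pull-back to $X^{[n]}$ by $L_n$. This construction respects tensor products, and $(\omega_X)_n\cong\omega_{X^{[n]}}$ because $\mu$ is crepant. A holomorphic or continuous section $s$ of $L$ gives a section $s_n$ of $L_n$. It is non-zero at $z\in X^{[n]}$ if and only if $s$ has no zero on the support of $z$. In particular, $L_n$ is topologically trivial if $L$ is. For $X$ compact, it also follows that the support of every base point of $|K_{X^{[n]}}|$ contains a base point of $|K_X|$.

Let $X$ and $X^{[n]}$ be compact and K\"ahler. An \textit{ordering} of a holomorphic map $g\colon T\to X^{[n]}$ is a holomorphic map $x=(x_1,\dots,x_n)\colon T\to X^n$ with $\pi\circ x=\mu\circ g$. Every irreducible analytic subset of $X^{[n]}$ is the image of a map from a compact K\"ahler manifold which admits an ordering: take a resolution of a suitable component of its preimage in $X^{[n]}\times_{X^{(n)}}X^n$. The same holds for subsets of $X^{[n]}\times X^{[n]}$, with orderings of both factors.

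For $\sigma\in\Ho^0(\omega_X)$, the class $\sum_i\pr_i^*[\sigma]$ descends to $X^{(n)}$. Its pull-back along $\mu$ is represented by a holomorphic two-form $\sigma^{[n]}$; see \cite[Sect.\ 6]{Bea}. Cohomologous holomorphic forms on a compact K\"ahler manifold $T$ are equal. Hence, for an ordering $x$ of $g$, we have
\begin{equation}\label{eq:trace}
g^*\sigma^{[n]}=x_1^*\sigma+\dots+x_n^*\sigma\,.
\end{equation}

\section{Projection kernels under deformations}

The aim of this section is Theorem \ref{thm:main}. It turns a decomposition into an analytic correspondence with special properties.

\subsection{Local paracanonical systems}

\begin{definition}
Let $U$ be an open subset of a complex manifold. A point $z\in U$ is a \textit{paracanonical base point of $U$} if, for every holomorphic line bundle $L$ on $U$ with $c_1(L)=0$ in $\Ho^2(U,\IZ)$, every holomorphic section of $\omega_U\otimes L$ vanishes at $z$.
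\end{definition}

\begin{lemma}\label{lem:KO}
Let $Q\to\reg_\Delta\to P$ be a projector on $(M,\alpha)$ with $M$ compact. Let $U\subset M$ be an open subset containing $z$ and $\Supp Q_z$. If $z$ is not a paracanonical base point of $U$, then $Q_z=0$ or $P_z=0$.
\end{lemma}
\begin{proof}
Let $\xi$ be a section of $\omega_U\otimes L$ with $\xi(z)\ne0$ and $c_1(L)=0$. By the exponential sequence, $L$ has transition functions $\exp(\gamma_{ij})$ for a holomorphic additive cocycle $\gamma$. The functions $\exp(s\gamma_{ij})$ define a line bundle on $U\times\IC$ whose restrictions $L_s$ satisfy $L_0\cong\reg_U$ and $L_{s+1}\cong L_s\otimes L$.

Both terms of the morphism $Q_z\to\reg_z$ have compact support in $U$. We can therefore pull it back to $U\times\IC$, tensor it by this line bundle, extend it by zero to $M\times\IC$, and take the cone. The result is a triangle of twisted perfect complexes on $M\times\IC$ whose restriction to $M\times\{s\}$ has the form
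\[
F_s\to\reg_z\to E_s\xrightarrow{e_s}F_s[1]\quad,\quad F_s=Q_z\otimes L_s\,.
\]
We have $F_0\cong Q_z$ and $E_0\cong P_z$, as well as $E_s|_U\cong P_z|_U\otimes L_s$.

The objects $\Phi_P(F_s)\oplus\Phi_Q(E_s)$ are the restrictions of one twisted perfect complex on $M\times\IC$. As $M$ is compact, the set of $s$ for which they are non-zero is analytic. It does not contain $0$ by Lemma \ref{lem:sod}, so it is discrete. Choose $s$ such that neither $s$ nor $s+1$ lies in it. Then $E_s\cong\Phi_P(E_s)$ and $F_{s+1}\cong\Phi_Q(F_{s+1})$. By Serre duality and Lemma \ref{lem:sod}, the composition
\[
E_s\xrightarrow{e_s}F_s[1]\xrightarrow{\xi}F_{s+1}\otimes\omega_M[1]
\]
is zero. On a neighbourhood of $z$, the second arrow is an isomorphism. There we get $e_s=0$, hence $\reg_z\cong F_s\oplus E_s$. So one of $F_s$ and $E_s$ vanishes near $z$, and the same follows for one of $Q_z$ and $P_z$. Finally, $\Hom^*(Q_z,P_z)=0$ gives
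\[
\Hom^*(Q_z,Q_z)\cong\Hom^*(Q_z,\reg_z)\quad,\quad\Hom^*(P_z,P_z)\cong\Hom^*(\reg_z,P_z)\,.
\]
Thus the object which vanishes near $z$ is zero.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\Gamma$ be a compact analytic subset of dimension at most one of a complex surface $X$. Assume that $\omega_X$ has non-negative degree on every irreducible curve in $\Gamma$, and let $\Sigma\subset\Gamma$ be finite. Then there are an open neighbourhood $V$ of $\Gamma$, a topologically trivial holomorphic line bundle $L$ on $V$, and a holomorphic section of $\omega_V\otimes L$ without zeros on $\Sigma$.
\end{lemma}
\begin{proof}
Let $\Gamma_1,\dots,\Gamma_r$ be the irreducible curves in $\Gamma$ and set $d_i=K_X\cdot\Gamma_i$. Choose small closed holomorphic discs $D_i\subset X$ such that $D_i$ meets $\Gamma$ only in its centre, and does so transversally in a smooth point of $\Gamma$ lying on $\Gamma_i\setminus\Sigma$. Let $V$ be a neighbourhood of $\Gamma$ which deformation retracts onto $\Gamma$ and misses the boundaries of the discs. Then $D=\sum_id_i(D_i\cap V)$ is an effective divisor on $V$ which is disjoint from $\Sigma$. The line bundle $L=\reg_V(D)\otimes\omega_V^{-1}$ has degree zero on every $\Gamma_i$. Since the degrees identify $\Ho^2(V,\IZ)\cong\Ho^2(\Gamma,\IZ)$ with $\IZ^r$, we have $c_1(L)=0$.
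\end{proof}

\subsection{Deformations of projectors}

\begin{prop}\label{prop:deform}
Let $M$ be a smooth projective variety with complex structure $J_0$. Let $Q\to\reg_\Delta\to P$ be a projector on $(M,1)$, where $Q$ is a bounded complex $(Q^\bullet,v)$ of vector bundles. Consider pairs $(J,\beta)$ consisting of a complex structure on $M$ and a $\dbar_J$-closed $(0,2)$-form. If $(J,\beta)$ is sufficiently $C^\infty$-close to $(J_0,0)$, there is a projector
\[
Q'\to\reg_\Delta\to P'
\]
on $((M,J),\exp(\beta))$ such that $Q'$ is given by a $(\pr_2^*\beta-\pr_1^*\beta)$-superconnection on the graded $C^\infty$ bundle $Q^\bullet$. Its component $v'$ of form degree zero tends uniformly to $v$ as $(J,\beta)$ tends to $(J_0,0)$.
\end{prop}

The reason is that the deformations of $Q\to\reg_\Delta$ with prescribed target are governed by $\Hom^*(Q,P)=0$. The proof is given in Appendix \ref{app}.

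\subsection{Supports of complexes on a very general gerbe}

\begin{lemma}\label{lem:iso}
Let $N$ be a compact K\"ahler manifold and $S\subset\Ho^0(\Omega_N^2)$ a linear subspace. For $b\in\overline S$ outside a countable union of affine hyperplanes, the support of every object of $\D(N,\exp(b))$ is isotropic for all $\tau\in S$.
\end{lemma}
\begin{proof}
Fix a K\"ahler form $\kappa$ and a basis of $S$. For $\tau$ in this basis, $e\ge2$, and $w\in\Ho_{2e}(N,\IZ)$, consider the linear form and the countable set
\[
\lambda_{\tau,w}\colon\overline S\to\IC\,,\ b\mapsto\langle b\,\tau\,\kappa^{e-2},w\rangle\quad,\quad
C_{\tau,e}=2\pi i\,\bigl\langle\tau\,\kappa^{e-2},\Ho_{2e-2}(N,\mathbb Q)\bigr\rangle\subset\IC\,.
\]
We exclude those $b$ for which $\lambda_{\tau,w}(b)\in C_{\tau,e}$ holds for some non-zero $\lambda_{\tau,w}$. They form a countable union of affine hyperplanes.

Let $W$ be an irreducible component of the support of an $\exp(b)$-twisted coherent sheaf $F$. We may assume that $e=\dim W\ge2$. Let $\nu\colon\widetilde W\to W$ be a resolution. The underived pull-back of $F$ to $\widetilde W$ has some rank $r>0$. The double dual of its $r$-th wedge power is an $\exp(r\nu^*b)$-twisted line bundle, so this twist is trivial in $\Ho^2(\widetilde W,\reg^*)$. Hence $r\nu^*[b]$ is the image in $\Ho^2(\widetilde W,\reg)$ of $2\pi i\,c$ for some $c\in\Ho^2(\widetilde W,\IZ)$. As $\nu^*(\tau\kappa^{e-2})$ is closed of type $(e,e-2)$, we obtain
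\[
r\,\lambda_{\tau,[W]}(b)=2\pi i\,\bigl\langle\tau\,\kappa^{e-2},\nu_*(c\cap[\widetilde W])\bigr\rangle\,.
\]
By the choice of $b$, the form $\lambda_{\tau,[W]}$ is zero. In particular, $\int_W\bar\tau\wedge\tau\wedge\kappa^{e-2}=0$. On the smooth locus of $W$, the integrand is a positive constant times the squared norm of $\tau|_W$ times the volume form. So $\tau|_W=0$. We apply this to the cohomology sheaves of a complex.
\end{proof}

\subsection{The correspondence attached to a decomposition}

\begin{theorem}\label{thm:main}
Let $M$ be a smooth projective variety with $\Ho^0(\omega_M)\ne0$ which is not homologically indecomposable. Let $M'$ be $M$ itself, or any fibre sufficiently close to $M$ in a smooth proper family of complex manifolds. Then there is an analytic subset $W\subset M'\times M'$ with the following properties, where $Z=\pr_1(W)$ and $W_z=\{y\mid(z,y)\in W\}$.
\begin{enumerate}
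\item We have $\dim W\ge\dim M$ and $W\subset Z\times Z$.
\item For every holomorphic two-form $\tau$ on $M'$, the set $W$ is isotropic for $\pr_2^*\tau-\pr_1^*\tau$. In particular, every $W_z$ is isotropic for $\tau$.
\item Every $z\in Z$ is a paracanonical base point of every open subset of $M'$ which contains $z$ and $W_z$. In particular, $Z$ lies in the base locus of $|K_{M'}|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\D(M)=\langle\cA,\cB\rangle$ be a decomposition in which both components have non-zero Hochschild homology, and let $Q\to\reg_\Delta\to P$ be its projector. Choose a point $z_0$ outside the base locus of $|K_M|$. By Lemma \ref{lem:KO} with $U=M$, the sheaf $\reg_{z_0}$ lies in $\cA$ or in $\cB$. The dual decomposition $\langle\cB^\vee,\cA^\vee\rangle$ has the same two Hochschild homologies, in the opposite order. Passing to it if necessary, we may assume that $Q_{z_0}=0$.

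By the stability theorem of Kodaira and Spencer, $M'$ is K\"ahler. A $C^\infty$ trivialisation of the family identifies $M'$ with $(M,J)$ for $J$ close to $J_0$. Apply Lemma \ref{lem:iso} to $N=M'\times M'$ and the space $S$ of all forms $\pr_2^*\tau-\pr_1^*\tau$. It gives an arbitrarily small antiholomorphic two-form $\beta$ on $M'$ such that the conclusion of the lemma holds for $b=\pr_2^*\beta-\pr_1^*\beta$. Let $Q'\to\reg_\Delta\to P'$ be the projector of Proposition \ref{prop:deform}, and set
\[
W:=\Supp Q'\,.
\]
Then (ii) holds, and $W_z=\Supp Q'_z$.

The complex $(Q^\bullet,v)$ is exact on the compact set $\{z_0\}\times M$. So we may assume that the same holds for $(Q^\bullet,v')$, which means that $z_0\notin Z$. The analytic subsets $Z=\{z\mid Q'_z\ne0\}$ and $\{z\mid P'_z\ne0\}$ cover the connected manifold $M'$. Hence $P'_z\ne0$ for all $z$, and (iii) follows from Lemma \ref{lem:KO}. For $y\notin Z$, we have $\reg_y\cong P'_y$. Thus $\Hom^*(Q'_z,\reg_y)=0$ for all $z$, which proves that $W\subset Z\times Z$.

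Set $m=\dim M$ and assume that $W$ is empty or of dimension less than $m$. The class $\ch(Q)=\sum_i(-1)^i\ch(Q^i)$ depends only on the $C^\infty$ bundles $Q^i$. It vanishes on the complement of $W$, where $(Q^\bullet,v')$ is exact. So it is Poincar\'e dual to a class coming from $\Ho_*(W)$, and therefore lies in $\Ho^{>2m}(M\times M)$. Then the transform \eqref{eq:cohFM} strictly increases degrees. Being idempotent, it is zero. This contradicts $\HH_*(\cB)\ne0$.
\end{proof}

\section{Products of surfaces}\label{sec:products}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
The variety $M=X_1\times\dots\times X_n\times Y$ has $\Ho^0(\omega_M)\neq0$. Assume that it is not homologically indecomposable, and apply Theorem \ref{thm:main} with $M'=M$. By (i), there is a point $z=(z_1,\dots,z_n,y)\in Z$.

Choose $0\ne\sigma_i\in\Ho^0(\omega_{X_i})$. By (ii), the set $W_z$ is isotropic for $\pr_i^*\sigma_i$, so it does not surject onto $X_i$. Hence $\Gamma_i=\pr_i(W_z)\cup\{z_i\}$ has dimension at most one. Since $K_{X_i}$ is nef, Lemma \ref{lem:curve} gives a neighbourhood $V_i$ of $\Gamma_i$, a topologically trivial line bundle $L_i$ on $V_i$, and a section of $\omega_{V_i}\otimes L_i$ which is non-zero at $z_i$. Take the exterior product of these sections and of a section of $\omega_Y$ which is non-zero at $y$. It shows that $z$ is not a paracanonical base point of $V_1\times\dots\times V_n\times Y$. This open set contains $z$ and $W_z$, which contradicts (iii).
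\end{proof}

\section{Hilbert schemes of points}\label{sec:hilb}

In this section, $X$ is a smooth projective surface with $K_X$ nef and $p_g(X)>0$. Then $X^{[n]}$ has a non-zero canonical form; see Section \ref{subsec:hilb}. In each of the three propositions below, we assume that $X^{[n]}$ is not homologically indecomposable. We apply Theorem \ref{thm:main} with $M'=X'^{[n]}$, where $X'$ is $X$ or a small deformation of $X$, and we derive a contradiction. Note that $X'$ and $X'^{[n]}$ are K\"ahler.

\subsection{Surfaces with isolated base points}

\begin{prop}\label{prop:finite}
Assume that $X$ is a fibre of a smooth proper family, possibly constant, which contains surfaces with finite canonical base locus arbitrarily close to $X$. Then $X^{[n]}$ is homologically indecomposable for all $n$.
\end{prop}
\begin{proof}
Choose $X'$ with finite canonical base locus, and let $0\ne\sigma\in\Ho^0(\omega_{X'})$. By Theorem \ref{thm:main}, the set $W$ has an irreducible component $W_0$ of dimension at least $2n$. Let $T\to W_0$ be a surjection from a compact K\"ahler manifold, with orderings $(x_1,\dots,x_n)$ and $(x'_1,\dots,x'_n)$ of the two maps to $X'^{[n]}$. Let $y_1,\dots,y_\ell$ be the distinct maps among the $x_i$, and let $y_{\ell+1},\dots,y_r$ be the distinct maps among the $x_i'$. We denote by $Y\subset X'^r$ the image of $(y_1,\dots,y_r)$. The dimension formula for the fibres of $\mu$ gives
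\begin{equation}\label{eq:dim}
\dim W_0\le\dim Y+2n-r\,.
\end{equation}

By Theorem \ref{thm:main}(ii) and \eqref{eq:trace}, the set $Y$ is isotropic for a form $\sum_jm_j\pr_j^*\sigma$ in which all the integers $m_j$ are non-zero. Set $Y_j=y_j(T)$, and let $a_k$ be the number of indices $j$ with $\dim Y_j=k$. At a general point of $Y$, the product $Y_1\times\dots\times Y_r$ is smooth of dimension $a_1+2a_2$, and the restriction of our form to this product has rank $2a_2$. An isotropic subspace for such a form has dimension at most $a_1+a_2$. Hence $\dim Y\le r-a_0$.

By parts (i) and (iii) of Theorem \ref{thm:main}, both projections of $W_0$ lie in the canonical base locus of $X'^{[n]}$. Since $T$ is irreducible, one of the $x_i$ and one of the $x_i'$ take values in the finite base locus of $|K_{X'}|$. So $a_0\ge2$. Now \eqref{eq:dim} gives $\dim W_0\le2n-2$, a contradiction.
\end{proof}

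\subsection{Cycles moving on a curve}
In the remaining cases, we use the following consequence of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:nocurve}
Let $z\in Z$. There is no compact analytic subset $\Gamma\subset X'$ of dimension at most one such that $\omega_{X'}$ has non-negative degree on all irreducible curves in $\Gamma$, and such that all subschemes parametrised by $W_z$ are supported in $\Gamma$.
\end{lemma}
\begin{proof}
Assume that $\Gamma$ exists. We may enlarge it by the support $\Sigma$ of $z$. Let $V$, $L$, and $s\in\Ho^0(\omega_V\otimes L)$ be given by Lemma \ref{lem:curve}. The open subset $V^{[n]}$ of $X'^{[n]}$ contains $z$ and $W_z$. The line bundle $L_n$ on it is topologically trivial, and the section $s_n$ of $\omega_{V^{[n]}}\otimes L_n$ does not vanish at $z$. This contradicts Theorem \ref{thm:main}(iii).
\end{proof}

\begin{prop}\label{prop:elliptic}
If $X$ is not of general type, then $X^{[n]}$ is homologically indecomposable for all $n$.
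\end{prop}
\begin{proof}
In Kodaira dimension zero, $\omega_X$ is trivial and Proposition \ref{prop:finite} applies. So we may assume that there is an elliptic fibration $f\colon X\to B$ such that $K_X$ has degree zero on all components of its fibres. Let $0\ne\sigma\in\Ho^0(\omega_X)$. Its zeros lie in finitely many fibres.

We deform $X$ by a Tate--Shafarevich twist, written as a degenerate twistor deformation in the sense of \cite{Ver}. Choose a coordinate disc in $B$, with coordinate $w$, over which $f$ is smooth and $\sigma$ has no zeros. Let $\eta=\rho\,dw\wedge d\bar w$ be a form with compact support in the disc and $\int_B\eta=1$, and choose a function $\psi$ on the disc with $\partial\psi/\partial\bar w=\rho$. Over the disc, $X$ is covered by charts $(w,u)$ with $\sigma=dw\wedge du$. Two such coordinates $u$ differ locally by a holomorphic function of $w$. Hence, for $t\in\IC$, the functions $(w,u+t\psi(w))$ are the charts of a complex structure. It agrees with the original one away from the support of $f^*\eta$. We obtain a smooth proper family of elliptic surfaces $f\colon X_t\to B$ with $X_0=X$ and with the same fibres. The form
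\[
\sigma_t=\sigma+t\,f^*\eta
\]
is holomorphic on $X_t$, and $K_{X_t}$ has degree zero on all components of the fibres.

Consider the classes $a=\sum_i\pr_i^*[\sigma]$ and $c=\sum_i\pr_i^*f^*[\eta]$ in $\Ho^2(X^n,\IC)$. For $y\in\Ho_*(X^n,\IZ)$ with $c\cap y\ne0$, at most one $t$ satisfies $(a+tc)\cap y=0$. We take $X'=X_t$ for a small $t$ outside the resulting countable set.

Let $z\in Z$. Let $T$ be a compact K\"ahler manifold which maps onto a component of $W_z$ and admits an ordering, and let $Y\subset X_t^n$ be the image of the ordering. By Theorem \ref{thm:main}(ii) and \eqref{eq:trace}, the set $Y$ is isotropic for $\sum_i\pr_i^*\sigma_t$. So $(a+tc)\cap[Y]=0$, and the choice of $t$ gives $c\cap[Y]=0$. The class $c$ is the pull-back of a K\"ahler class of $B^n$. If $Y\to B^n$ were not constant, we would have $\int_Yc\,\kappa^{\dim Y-1}>0$ for a K\"ahler class $\kappa$ of $X_t^n$. So this map is constant. It follows that all subschemes parametrised by $W_z$ are supported in a fixed finite union of fibres of $f$. This contradicts Lemma \ref{lem:nocurve}.
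\end{proof}

The last case rests on a Cayley--Bacharach argument for traces of two-forms; compare \cite{Bas}.

\begin{prop}\label{prop:separate}
Let $X^\circ\subset X$ be a dense Zariski open subset such that any $n-1$ distinct points of $X^\circ$ impose independent conditions on $\Ho^0(\omega_X)$. Then $X^{[n]}$ is homologically indecomposable.
\end{prop}
\begin{proof}
We take $X'=X$ and choose $z\in Z$. Let $T$ be a compact K\"ahler manifold which maps onto a component of $W_z$, with ordering $(x_1,\dots,x_n)$. By Theorem \ref{thm:main}(ii) and \eqref{eq:trace},
\begin{equation}\label{eq:CB}
x_1^*\sigma+\dots+x_n^*\sigma=0\quad\text{for all }\sigma\in\Ho^0(\omega_X)\,.
\end{equation}
Only the surjective $x_i$ contribute to this sum. There are at most $n-1$ of them, because $W_z\subset Z$ lies in the canonical base locus.

Assume that $x_1$ is surjective, and let $p\in T$ be a general point. Then $x_1$ is a submersion at $p$, we have $x_i(p)\in X^\circ$ for all surjective $x_i$, and $x_i(p)=x_1(p)$ holds only if $x_i=x_1$. Choose $\sigma$ which is non-zero at $x_1(p)$ and vanishes at $x_i(p)$ for all surjective $x_i\ne x_1$. At $p$, the left-hand side of \eqref{eq:CB} is then a positive multiple of $(x_1^*\sigma)(p)\ne0$, which is absurd.

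So none of the $x_i$ is surjective. Let $\Gamma$ be the union of their images, taken over all components of $W_z$. As $K_X$ is nef, this contradicts Lemma \ref{lem:nocurve}.
\end{proof}

This completes the proof of Theorem \ref{thm:hilb}.

\section{Further remarks}\label{sec:further}

\subsection{Embeddings of derived categories}\label{subsec:cor}

\begin{proof}[Proof of Corollary \ref{cor:embed}]
A fully faithful exact functor $\D(N)\to\D(M)$ is of Fourier--Mukai type and has admissible image; see \cite[Ch.\ 5]{Huy}. The Hochschild homology of the image is $\HH_*(N)\ne0$. Since $M$ is homologically indecomposable, that of its orthogonal complement vanishes. By additivity \cite[Sect.\ 7]{Kuz2}, we get $\HH_*(N)\cong\HH_*(M)$ as graded vector spaces. By the Hochschild--Kostant--Rosenberg theorem, $\Ho^0(\omega_M)\ne0$ implies that $\HH_i(M)\ne0$ for $|i|=\dim M$, while $\HH_i(N)=0$ for $|i|>\dim N$. So $\dim N\ge\dim M$. An exceptional object is the case in which $N$ is a point.
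\end{proof}

\subsection{What remains open}
In Section \ref{sec:products} and in Propositions \ref{prop:elliptic} and \ref{prop:separate}, the argument shows that the deformed kernel $Q'$ is zero. Since exactness of a complex is an open condition and not a closed one, this only tells us that the topological class of $Q$ vanishes. This is the reason why we cannot exclude components with vanishing Hochschild homology. The same issue lies behind the conjecture assumed in \cite{BBOR}.

On $X^n$, one can deform along the gerbes of the $n$ factors independently, whereas only their sum descends to $X^{[n]}$. For large $n$, there are isotropic families of zero-cycles whose supports sweep out the whole surface, for example families parametrised by rational varieties. If $X$ is of general type and the fixed curves of $|K_X|$ persist under deformation, we do not know how to exclude such families from $W_z$. Finally, the method needs two-forms. It says nothing about the minimal surfaces with $p_g=0$ and $q=1$.

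\appendix
\section{Proof of Proposition \ref{prop:deform}}\label{app}

Set $m=\dim M$ and $b=\pr_2^*\beta-\pr_1^*\beta$, and let $\delta\colon M\to M\times M$ be the diagonal. We give $M\times M$ the complex structure $J\oplus J$. For $J$ close to $J_0$, the projection of $(0,1)$-forms for $J$ to $(0,1)$-forms for $J_0$ identifies the two algebras $A^{0,*}$. This is compatible with restriction to the diagonal and to the slices $\{z\}\times M$. Thus $\dbar_J$ becomes a family of operators on a fixed algebra.

Choose connections on the $Q^i$ which are compatible with their holomorphic structures. Let $\nabla_J$ be the sum of $v$ and of their $(0,1)$-parts with respect to $J$, with the usual sign rule. By adjunction, the morphism $Q\to\reg_\Delta$ is represented by a Dolbeault cocycle $f\in A^{0,*}(M,\delta^*Q^\vee)$ of total degree zero.

\subsection*{Step 1: The equation}
Consider the graded $A^{0,*}(M\times M)$-module
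\[
C=A^{0,*}(M\times M,Q^\bullet)\oplus A^{0,*}(M)[-1]\quad\text{with the operator}\quad
D=\begin{pmatrix}\nabla_J&0\\ f&-\dbar_J\end{pmatrix}.
\]
Here, forms act on the second summand through $\delta^*$. The linear endomorphisms of $C$ which vanish on the second summand form the graded algebra
\[
\fg=A^{0,*}\bigl(M\times M,\sHom(Q^\bullet,Q^\bullet)\bigr)\oplus A^{0,*}(M,\delta^*Q^\vee)[-1]\,.
\]
The graded commutator $d=[D,-]$ preserves $\fg$. Since $\delta^*b=0$ and $\dbar_J^2=0$, the operator $R=D^2-b$ belongs to $\fg^2$. We look for a small $x\in\fg^1$ such that
\begin{equation}\label{eq:MC}
F:=(D+x)^2-b=R+dx+x^2
\end{equation}
vanishes.

For $(J,\beta)=(J_0,0)$, we have $R=0$, and we write $d_0$ for $d$. The complex $(\fg,d_0)$ computes $\Hom^*(Q,P[-1])$. It is acyclic, because the fibres $\Hom^*(Q_z,P_z)$ of $\pr_{1*}\sHom(Q,P)$ vanish.

Let $\fg_s$ be the completion of $\fg$ with respect to the Sobolev norm of order $s+m$ on the first summand and of order $s$ on the second. By the trace theorem, restriction to the diagonal is bounded for these norms. So multiplication in $\fg_s$ is bounded for $s$ large. We fix a large $s$. As $(J,\beta)$ tends to $(J_0,0)$, the norms of $R\in\fg_s$ and of the operators $d-d_0\colon\fg_s\to\fg_{s-1}$ and $d-d_0\colon\fg_{s-1}\to\fg_{s-2}$ tend to zero.

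\subsection*{Step 2: A contraction}
Write $d_0=d'+\varphi$, where $d'$ preserves the two summands and $\varphi$ maps the first to the second by composition with $f$. Both summands of $(\fg,d')$ are elliptic complexes on compact manifolds. After a choice of metrics, Hodge theory gives the inclusion $\iota$ of the finite-dimensional harmonic space, the projection $p$ onto it, and the operator $k=(d')^*G$, where $G$ is the Green operator. They satisfy $1-\iota p=d'k+kd'$.

Since $\varphi k\varphi=0$, the homological perturbation lemma retracts $(\fg,d_0)$ onto the harmonic space with the differential $p\varphi\iota$. The latter complex is therefore acyclic. Choose a contracting homotopy $c$ for it with $c^2=0$, and set
\[
h=k-k\varphi k+(\iota-k\varphi\iota)\,c\,(p-p\varphi k)\,.
\]
Then $d_0h+hd_0=1$ and $h^2=0$. For all large $r$, the operator $h$ maps $\fg_r$ boundedly to $\fg_{r+1}$, and $h-k$ maps $\fg_r$ boundedly to $\fg_{r+2}$.

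\subsection*{Step 3: The solution}
For $(J,\beta)$ close to $(J_0,0)$, the Banach fixed point theorem gives a solution $x\in\fg^1_s$ of
\begin{equation}\label{eq:fix}
x=-h\bigl(R+(d-d_0)x+x^2\bigr)\,,
\end{equation}
and $x$ tends to zero as $(J,\beta)$ tends to $(J_0,0)$. From $h^2=0$, we get $hx=0$, hence $hd_0x=x$. So \eqref{eq:fix} says that $hF=0$. Since $b$ is $\dbar_J$-closed, $F$ commutes with $D+x$, which means that $dF+[x,F]=0$. It follows that
\[
F=hd_0F=-h\bigl((d-d_0)F+[x,F]\bigr)\,.
\]
For $(J,\beta)$ close enough to $(J_0,0)$, the norm of the right-hand side in $\fg_{s-1}$ is at most half of that of $F$. Thus $F=0$.

Next, we show that $x$ is smooth. Assume that $x\in\fg_r$ for some $r\ge s$. By \eqref{eq:fix} and $(d')^*k=0$, we have $(d')^*x\in\fg_r$. By \eqref{eq:MC} and $F=0$, we have $(d-\varphi)x\in\fg_r$. The operator $d-\varphi+(d')^*$ is the direct sum of two first order differential operators with smooth coefficients. They are elliptic for $J=J_0$, hence for $J$ close to $J_0$. So $x\in\fg_{r+1}$, and we conclude by induction.

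The two components of $x$ change $\nabla_J$ and $f$ to $\nabla'$ and $f'$. The equation $F=0$ reads
\[
\nabla'^2=b\quad,\quad f'\nabla'=\dbar_Jf'\,.
\]
We apply the construction of Section \ref{subsec:super}, using a cover of $M$ and the product cover of $M\times M$. It turns $\nabla'$ into a kernel $Q'$. It turns $\delta_*A^{0,*}_M$ into the Dolbeault resolution of the twisted diagonal $\reg_\Delta$, and $f'$ into a morphism $Q'\to\reg_\Delta$. Let $P'$ be the cone of this morphism.

\subsection*{Step 4: Semi-orthogonality}
For $y,z\in M$, the space $\Hom^*(Q'_y,P'_z)$ is the cohomology of the cone of the chain map
\[
A^{0,*}\bigl(M,\sHom(Q^\bullet|_{\{y\}\times M},Q^\bullet|_{\{z\}\times M})\bigr)\to(Q^\bullet)^\vee_{(y,z)}
\]
given by evaluation at $z$ followed by composition with $f'(z)$. The differentials are induced by $\nabla'$ and $v'$. The source is an elliptic complex and the target is finite-dimensional.

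Complete the part of total degree $j$ of the source in the Sobolev norm of order $s_0-j$, where $s_0$ is so large that evaluation at points is continuous. This does not change the cohomology. We may assume that $s$ was chosen much larger than $s_0$. Locally in $(y,z)$, we can identify the bundles on the slices with fixed ones. Then the cones are bounded complexes of fixed Hilbert spaces, and their differentials are norm-continuous in $(y,z,J,\beta)$ at the points with $(J,\beta)=(J_0,0)$. At these points, they are exact.

Exactness of a bounded complex of Hilbert spaces is an open condition, and $M\times M$ is compact. Hence $\Hom^*(Q'_y,P'_z)=0$ for all $y$ and $z$ once $(J,\beta)$ is close enough to $(J_0,0)$. So $Q'\to\reg_\Delta\to P'$ is a projector. The assertion on $v'$ holds because $x$ tends to zero. \qed

\end{document}
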